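\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\Kee}{\mathbb{K}}
\newcommand{\Fee}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fder}{\mathfrak{der}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
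\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Semitrivial deformations of modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial 2-cocycle is called semitrivial if it is the linear part of a
deformation whose deforms are isomorphic to the initial Lie algebra. For $p=2$,
Bouarroudj, Lebedev, Leites and Shchepochkina proved that the cocycle $[Dx,Dy]$
is trivial or semitrivial if the derivation $D$ is nilpotent or $D^2=\alpha D$.
We remove these restrictions on $D$ and $p$.

We then describe all semitrivial cocycles of every finite-dimensional Lie algebra
over an algebraically closed field of characteristic $p>0$. Each of them is the
linear part of a polynomial deformation trivialized by a polynomial in
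$t^{1/p^r}$, and we determine the least $r$. For every $p$, this $r$ is unbounded
even for simple Lie algebras. For $p=2$, square roots do not suffice already for
a simple algebra of dimension 15.

The main tool is an approximation theorem for curves in homogeneous spaces with
nonreduced stabilizers. It also proves the local Abhyankar conjecture of Romagny,
Tonini and Zhang over algebraically closed fields.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Kee$ has characteristic $p>0$ and is algebraically closed.
Other fields are denoted by $k$ or $K$. Outside \S\ref{Sder}, Lie algebras are
finite-dimensional.

\subsection{Preparatory information}\label{prep}
Let $\fg$ be a Lie algebra with bracket $\mu=[\cdot,\cdot]$. A
\textit{deformation} of $\fg$ is a series of 2-cochains
$\mu_t=\mu+tc+t^2c_2+\cdots$ satisfying the Jacobi identity. The cocycle $c$ is
its \textit{linear part}. The deformation is \textit{polynomial} if the sum is
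finite; the algebras $(\fg,\mu_a)$, where $a\in\Kee$, are then its
\textit{deforms}.

We call $\mu_t$ \textit{isotrivial} if $\mu_t$ and $\mu$ define isomorphic
algebras over the algebraic closure of $\Kee((t))$. Orbits of $\GL(\fg)$ are
locally closed, so a polynomial deformation is isotrivial if and only if all but
finitely many of its deforms are isomorphic to $\fg$. A cocycle is
\textit{semitrivial} if it is the linear part of an isotrivial deformation and is
not a coboundary.

This definition asks very little of the isomorphism. The results of \cite{BLLS}
concern isomorphisms of a much more special shape. For an invertible operator
$F$, set $\mu^F(x,y)=F^{-1}[Fx,Fy]$. For $q=p^r$, a
\textit{$q$-trivialization} of $\mu_t$ is a series $F=\id+sf_1+s^2f_2+\cdots$
with $f_i\in\End(\fg)$ such that
\begin{equation}\label{triv}
\mu^{F}=\mu_{s^q}.
\end{equation}
If both $\mu_t$ and $F$ are polynomial, then $F(a^{1/q})$ is an isomorphism from
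$(\fg,\mu_a)$ to $\fg$ whenever it is invertible.

Truncating \eqref{triv}, we get finitely many quadratic equations. Let
$S_r=S_r(\fg)$ be the set of cochains $c$ for which there are
$f_1,\dots,f_q\in\End(\fg)$, where $q=p^r$ and $f_0=\id$, such that
\begin{equation}\label{Sr}
\sum_{i+j=m}[f_ix,f_jy]-f_m[x,y]=
\begin{cases}0&\text{if }0<m<q,\\ c(x,y)&\text{if }m=q.\end{cases}
\end{equation}
In other words, $\mu^F\equiv\mu+s^qc\pmod{s^{q+1}}$. Clearly,
$S_0=B^2(\fg;\fg)$. For a derivation $D$, take $f_i=D^i/i!$ for $i<p$ and
$f_p=0$. The Leibniz rule shows that $S_1$ contains
\begin{equation}\label{cD}
c_D(x,y)=\sum_{0<i<p}\frac{[D^ix,D^{p-i}y]}{i!\,(p-i)!}.
\end{equation}
For $p=2$, this is $[Dx,Dy]$.

\subsection{Overview of the situation}

\subsubsection{Two sufficient conditions were known}
Let $p=2$ and let the ground field be perfect. The theorem in
\cite[\S2.3]{BLLS} assumes that $D$ is nilpotent or $D^2=\alpha D$. Its proof
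exhibits $c_D$ as the linear part of a polynomial deformation with a polynomial
2-trivialization. It is also shown there that the linear part of any such
deformation is cohomologous to some $c_D$.

Two questions are left open in \cite{BLLS}: what happens for other $D$, and how
to recognize semitrivial deformations in general. The authors also observe that
$q=p$ suffices in every example known to them. For such examples, see
\cite{BLW,GZ}; for a later account, see \cite{BGL}.

\subsubsection{The formal theory is older}
The cocycles \eqref{cD}, the obstructions \eqref{Sr}, and their relation to formal
deformations go back to Gerstenhaber \cite{Ge1,Ge3}. Mattarei \cite{Ma} studied
Artin--Hasse exponentials of derivations. For commutative algebras, Miyamoto
\cite[\S2]{Mi} studied the counterpart of the chain $S_0\subset S_1\subset\cdots$
and expressed its quotients in terms of derivations. Our statements about formal
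series are variations on these ideas; we prove them to keep the text
self-contained.

A formal series cannot be evaluated at $t\neq0$, so it provides neither deforms
nor isomorphisms. Truncating $F$ does not help, since $\mu^F$ then ceases, in
general, to be a function of $s^q$. \textbf{The main difficulty is to pass from
series to polynomials.}

\subsubsection{A relation to the inverse Galois problem}
This passage amounts to finding rational curves with prescribed jets in a
homogeneous space of $\GL(n)$ with a nonreduced stabilizer. Such curves yield
torsors over $\Kee(t)$. Romagny, Tonini and Zhang \cite{RTZ} conjectured that,
for $k$ perfect, every finite connected $k$-group scheme has a torsor over $k(t)$
which is not induced from a proper subgroup scheme. Otabe \cite{Ot} had posed a
stronger question for affine curves. Over $\Kee$, the conjecture was known for
several classes of group schemes, including the solvable ones and, if $p>5$, the
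simple ones; see \cite{OTZ} and the references therein.

\subsection{Main results}

(1) Over a perfect field of any characteristic $p$, \textbf{every} $c_D$ is the
linear part of a deformation with a $p$-trivialization. Both can be chosen
polynomial if $D$ is annihilated by a nonzero polynomial, in particular if
$\dim\fg<\infty$ (Theorem~\ref{Tder}). This contains the theorem of \cite{BLLS}.

(2) A \textbf{necessary and sufficient} condition for semitriviality
(Theorem~\ref{Tmain}). The sets $S_r$ form an increasing chain of vector spaces.
It stabilizes at some $S_h$, where $p^h\leq2^{(\dim\fg)^2}$, and
\[
\{\text{semitrivial cocycles}\}=S_h\setminus S_0,\qquad
\dim S_h/S_0=\dim\fder(\fg)-\dim\Aut(\fg).
\]
A cocycle lies in $S_r$ if and only if it is the linear part of a
\textbf{polynomial} deformation with a \textbf{polynomial} $p^r$-trivialization.

(3) For every $p$, the number $h$ is \textbf{unbounded on simple Lie algebras}
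(Theorem~\ref{Tblock}). Thus, the cocycles $c_D$ do not account for all
semitrivial classes.

(4) The conjecture of \cite{RTZ} holds over algebraically closed fields
(Corollary~\ref{Cabh}).

\subsection{Open problems}
\textbf{1.} Finitely many exceptional values of $t$ are allowed above, as they
are in the theorem of \cite{BLLS}. By Example~\ref{Eexc}, they cannot always be
avoided. For which classes can they be avoided? This is related to Otabe's
question for the affine line, which we do not settle.

\textbf{2.} Does the polynomial part of Theorem~\ref{Tmain} hold over every
perfect field? Our proof of Lemma~\ref{Lcartier} needs $\Kee$ to be
algebraically closed.

\section{Every derivation yields a trivial or semitrivial cocycle}\label{Sder}

Let $E(z)$ be the reduction modulo $p$ of the Artin--Hasse series
$\exp\bigl(\sum_{i\geq0}z^{p^i}/p^i\bigr)$. Then
$E'/E=\sum_{i\geq0}z^{p^i-1}$ and $E\equiv\sum_{i<p}z^i/i!\pmod{z^p}$.

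\begin{Theorem}\label{Tder}
Let $\fg$ be a Lie algebra of any dimension over a perfect field $k$ of
characteristic $p$, and let $D$ be a derivation of $\fg$.

\textup{1.} The cocycle $c_D$ is the linear part of a deformation $\mu_t$ that
has a $p$-trivialization $F$.

\textup{2.} If $D$ is annihilated by a nonzero polynomial, then $\mu_t$ and $F$
can be chosen polynomial, with $F(a)$ invertible for all but finitely many $a$.
\end{Theorem}

\begin{proof}
Let $\cA=k[D]\subset\End(\fg)$. The span $\fa\subset\cA$ of the $D^{p^i}$, where
$i\geq0$, consists of derivations. Consider the commutative group
\[
\Gamma=\{F\in1+s\cA[[s]]\mid F'F^{-1}\in\fa[[s]]\}.
\]
It contains $1+s^p\cA[[s^p]]$ and is stable under the substitutions
$s\mapsto s^j$. For $F\in\Gamma$ and $A=F'F^{-1}$, we have
\[
\tfrac{d}{ds}\mu^F(x,y)=F^{-1}\bigl([AFx,Fy]+[Fx,AFy]-A[Fx,Fy]\bigr)=0.
\]
Hence, $\mu^F=\mu_{s^p}$ for a deformation $\mu_t$. The linear part of $\mu_t$ is
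$c_D$ provided
\begin{equation}\label{trexp}
F\equiv\sum_{0\leq i<p}s^iD^i/i!\pmod{s^{p+1}}.
\end{equation}

1. The series $E(sD)(1+s^pB)$ lies in $\Gamma$ and satisfies \eqref{trexp} for a
suitable $B\in\cA$.

2. Now $\dim\cA<\infty$. We first show that, for each $B\in\fa$, the group
$\Gamma$ contains a polynomial $F_B=1+sB+\cdots$.

The $p$th power map is a semilinear endomorphism of $\fa$. Hence, for some finite
Galois extension $k'/k$, the space $\fa\otimes k'$ is spanned by nilpotent
elements and by elements $T$ with $T^p=T$. We work over $k'$ for a moment. If $B$
is nilpotent, take $F_B=E(sB)$. If $B=\lambda T$, let $F_B$ act on $\Ker(T-j)$ as
$(1+\lambda s)^j$ for $0\leq j<p$. Its coefficients are polynomials in $T$, and
$F_B'F_B^{-1}=\lambda T/(1+\lambda s)$. For a sum of such elements, take the
product of the corresponding polynomials. To return to $k$, choose $\theta\in k'$
of trace 1. For $B\in\fa$, the product of the Galois conjugates of $F_{\theta B}$
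is the required polynomial.

If $1+s^jB+\cdots\in\Gamma$ and $0<j<p$, then $B\in\fa$. Comparing with the
series from part 1, one power of $s$ at a time, we therefore find $B_j\in\fa$ and
$B_p\in\cA$ such that the polynomial
\[
F=(1+s^pB_p)\prod_{0<j<p}F_{B_j}(s^j)\in\Gamma
\]
satisfies \eqref{trexp}. Let $\delta\in k[s]$ be the determinant of
multiplication by $F$ on $\cA[s]$. Then $\delta(0)=1$ and
$\delta F^{-1}\in\cA[s]$. Replace $F$ with $\delta^{p^2}F\in\Gamma$. This
preserves \eqref{trexp} and multiplies $\mu^F$ by $\delta^{p^2}$, which makes it
polynomial. The new $F(a)$ is invertible if $\delta(a)\neq0$.
\end{proof}

\begin{Example}[Exceptional values can be unavoidable]\label{Eexc}
Let $p=2$, and let $\fg$ have a basis $x,y,z$ over $\Kee$ with $[x,y]=z$,
$[x,z]=y$ and $[y,z]=0$. Set $Dx=x$, $Dy=0$ and $Dz=z$. Then $c_D(x,z)=y$ and
$c_D(y,\cdot)=0$. We claim that every polynomial deformation whose linear part is
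cohomologous to $c_D$ has a deform not isomorphic to $\fg$.

Suppose not. The bracket $\Lambda^2\fg[t]\to\fg[t]$ has constant rank 2, so its
image $W$ is a direct summand. It is an abelian ideal. Let $x_t$ span a
complement. The polynomial $\det(\ad x_t|_W)$ has no roots and hence is constant.
Modulo $t^2$, this determinant is an invariant of the algebra over
$\Kee[t]/(t^2)$ up to squares of units, and these squares are constants. But
this algebra is isomorphic to the one with bracket $\mu+tc_D$, whose determinant
is $1+t$, a contradiction.
\end{Example}

\section{Formal curves in homogeneous spaces are limits of rational ones}

\subsection{Local coordinates}
Let $L=\GL(n)$, and let $G\subset L$ be any closed subgroup scheme. The quotient
$X=G\backslash L$ is a smooth variety on which $L$ acts transitively from the
right. The projection $\pi\colon L\to X$ is a $G$-torsor, and it is smooth if $G$
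is reduced; see \cite[Ch.~III, \S3]{DG}. Set $o=\pi(1)$ and $l=\dim X$. For
$x\in X$ and $A\in\fgl(n)$, let $x\cdot A\in T_xX$ be the image of $A$ under the
differential of $F\mapsto xF$.

Let $\Fr\colon F\mapsto F^{(p)}$ raise all entries of a matrix to the $p$th power,
and let $L_1\subset L$ be the kernel of $\Fr$. Set $\bar G=\Fr(G)$, and let
$\bar\pi\colon L\to\bar X=\bar G\backslash L$ be the projection. Then
\[
\bar\pi\circ\Fr=\rho\circ\pi,\qquad\text{where }
\rho\colon X\to(G\cdot L_1)\backslash L\simeq\bar X\text{ is the natural map}.
\]
Using $\rho$ and $\pi$, we regard the local rings at the base points as subrings
$\cO_{\bar X}\subset\cO_X\subset\cO_L$. All elements of $\cO_{\bar X}$ are $p$th
powers in $\cO_L$. The $p$th power of a $G$-invariant function is invariant under
both $G$ and $L_1$, so
\begin{equation}\label{ppower}
f^p\in\cO_{\bar X}\quad\text{for any }f\in\cO_X.
\end{equation}

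\begin{Lemma}\label{Lker}
For any $x\in X$, we have $\Ker d\rho_x=x\cdot\fgl(n)$.
\end{Lemma}

\begin{proof}
By homogeneity, we may take $x=o$. Let $d$ be the rank of $d\pi$. Choose
$v_1,\dots,v_d\in\cO_X$ vanishing at $o$ whose differentials at $1\in L$ are
independent. The fiber $\Phi=\rho^{-1}(\rho(o))$ is $(G\cap L_1)\backslash L_1$.
The orders of $L_1$ and $G\cap L_1$ are $p^{n^2}$ and $p^{n^2-d}$, so
$\dim\Kee[\Phi]=p^d$. The $p^d$ monomials in the $v_j$ with exponents less than
$p$ are independent on $L_1$, so they form a basis of $\Kee[\Phi]$. Hence,
\begin{equation}\label{fiber}
v_1,\dots,v_d\text{ generate the maximal ideal of }\Kee[\Phi].
\end{equation}
Thus, $\Ker d\rho_o=T_o\Phi$ has dimension at most $d$. It contains the
$d$-dimensional space $o\cdot\fgl(n)$ because $d\Fr=0$.
\end{proof}

The next lemma is a version of the Cartier--Dieudonn\'e description of the local
ring of a group scheme.

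\begin{Lemma}\label{Lcoord}
There are local parameters $z_1,\dots,z_{n^2}$ of $\cO_L$ and integers
$e_1,\dots,e_l\geq0$ such that the elements $w_i=z_i^{p^{e_i}}$, where
$1\leq i\leq l$, are local parameters of $\cO_X$.
\end{Lemma}

\begin{proof}
The coordinate ring of $\Fr^j(G)$ is the ring of $p^j$th powers in $\Kee[G]$, so
it is reduced for large $j$. We use induction on the least such $j$. If $j=0$,
then $\pi$ is smooth, and we take all $e_i=0$.

Otherwise, apply the lemma to $\bar G$ and pull back by $\Fr$. This gives local
parameters $z_i$ of $\cO_L$ and integers $e_i\geq1$ such that the
$\bar w_i=z_i^{p^{e_i}}$, where $i\leq l$, are local parameters of
$\cO_{\bar X}$. Take $v_1,\dots,v_d$ as above. By \eqref{ppower}, there are
$a_{ji}\in\cO_L$ with $a_{ji}^p\in\cO_{\bar X}$ such that
\[
v_j^p=\sum_i a_{ji}^p\bar w_i,\qquad\text{i.e.,}\qquad
v_j=\sum_i a_{ji}z_i^{p^{e_i-1}}.
\]
Since the $dv_j$ are independent, the matrix $(a_{ji}(1))$ has a nonzero
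$d\times d$ minor in columns with $e_i=1$, say, in the first $d$ columns. We may
therefore replace $z_j$ with $v_j$ and $\bar w_j$ with $v_j^p$ for $j\leq d$;
both systems remain systems of local parameters. By \eqref{fiber}, the $v_j$ and
the $\bar w_i$ generate the maximal ideal of $\cO_X$. Hence, so do the $l$
elements $z_1,\dots,z_d,\bar w_{d+1},\dots,\bar w_l$.
\end{proof}

\subsection{An equation with the Cartier operator}
Fix a finite nonempty set $\Sigma\subset\Kee$. Let $R\subset\Kee(s)$ be the ring
of functions without poles in $\Sigma$.

The Cartier operator acts on the rational 1-forms on any curve over $\Kee$, and
on $\Kee((x))\,dx$, by the rule
\[
\cC\Bigl(\sum_{0\leq j<p}f_j^px^j\,dx\Bigr)=f_{p-1}\,dx.
\]
We use the following standard facts; see \cite[\S9.2]{GS}. The operator $\cC$
does not depend on the choice of $x$ with $dx\neq0$. It is additive, and
$\cC(f^p\omega)=f\,\cC\omega$. Finally, $\cC\omega=\omega$ if and only if
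$\omega=df/f$ for some $f$.

\begin{Lemma}\label{Lcartier}
Let $\beta_0,\dots,\beta_m\in R$ and $\beta_m=1$. Then
$\omega\mapsto\sum_i\cC^i(\beta_i\omega)$ maps $R\,ds$ onto itself.
\end{Lemma}

\begin{proof}
For an additive polynomial $P(z)=\sum\beta_iz^{p^i}$, set
$P^*\omega=\sum\cC^i(\beta_i\omega)$. Checking on monomials, we see that
$(P\circ Q)^*=Q^*\circ P^*$. The operator $(z^p)^*=\cC$ maps $R\,ds$ onto itself.
We may therefore assume that $\beta_0\neq0$, i.e., that $P$ is separable.

\textit{Reduction to $m=1$ on a covering.} Let $\tilde K$ be the splitting field
of $P$ over $\Kee(s)$, and let $\tilde R$ be the integral closure of $R$ in it.
Let $\Omega$ be the module of 1-forms of $\tilde K$ regular at the places over
$\Sigma$. Then $\Omega=\mathfrak D^{-1}ds$, where $\mathfrak D$ is the different.
The trace pairing identifies $\mathfrak D^{-1}$ with $\Hom_R(\tilde R,R)$, and $1$
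is part of an $R$-basis of $\tilde R$. Hence, the trace $\Omega\to R\,ds$ is
surjective. It is a sum of Galois conjugates, so it commutes with $P^*$. Thus, it
suffices to prove that $P^*\Omega=\Omega$.

The roots of $P$ form an $\Fee_p$-subspace of $\tilde R$. Let $u_1,\dots,u_m$ be
a basis of it. Set $P_0=z$ and $P_j=P_{j-1}^p-b_j^{p-1}P_{j-1}$, where
$b_j=P_{j-1}(u_j)\in\tilde R$. By induction, $b_j\neq0$ and the roots of $P_j$
form the span of $u_1,\dots,u_j$. Hence, $P=P_m$ is a composition of the
polynomials $z^p-b_j^{p-1}z$. It remains to solve
\begin{equation}\label{first}
\cC\omega-b^{p-1}\omega=\eta
\end{equation}
in $\Omega$, given $\eta\in\Omega$ and $0\neq b\in\tilde R$. Equivalently,
$(\cC-1)(b^p\omega)=b\eta$.

\textit{A solution with poles.} Consider the 1-forms whose poles are bounded by
the polar divisor of $b\eta$ on the smooth projective model of $\tilde K$. They
form a finite-dimensional space on which $\cC$ acts $p^{-1}$-linearly. This space
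is the sum of a subspace on which $\cC$ is nilpotent and a subspace with a basis
fixed by $\cC$. The equation $x^{1/p}-x=a$ is solvable in $\Kee$, so $\cC-1$ is
surjective on both. Choose $\theta$ with $(\cC-1)\theta=b\eta$.

\textit{Local solutions without poles.} Let $v$ be a place over $\Sigma$ with
local parameter $x$. On $\Kee[[x]]\,dx$, the operator
$\sigma(f\,dx)=f^px^{p-1}dx$ increases the order of vanishing, and $\cC\sigma=1$.
Hence, $\omega_v=\sigma\sum_{j\geq0}(b^{p-1}\sigma)^j\eta$ is a solution of
\eqref{first} in $\Kee[[x]]\,dx$.

\textit{Removing the poles.} The form $b^p\omega_v-\theta$ is fixed by $\cC$, so
it equals $df_v/f_v$ for some $f_v\in\Kee((x))^\times$. Choose $f\in\tilde K$
close to $f_v$ at each of the finitely many places $v$. Then
$\omega=b^{-p}(\theta+df/f)$ solves \eqref{first}. It is close to each
$\omega_v$, so it lies in $\Omega$.
\end{proof}

\subsection{Removing the $p$-curvature}
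For $\gamma\in X(R)$, let $\gamma'$ be the derivative of $\gamma$ with respect to
$s$, a section of $\gamma^*TX$.

\begin{Lemma}\label{Lflat}
Let $\gamma\in X(R)$ and $\gamma'=\gamma\cdot A$, where $A\in\fgl(n,R)$ vanishes
on $\Sigma$ to order at least $N>2p$. Then there is an $H\in L(R)$ such that
$(\gamma H)'=0$ and $H-1$ vanishes on $\Sigma$ to order at least $N-2p$.
\end{Lemma}

\begin{proof}
Let $\del=d/ds$, and let $\nabla=\del+A$ act on $R^{\oplus n}$. Since
$[\nabla^p,f]=\del^pf=0$ for $f\in R$, the operator $\psi=\nabla^p$ is a matrix
over $R$. It commutes with $\nabla$. Applying $\nabla^p$ to constant vectors, we
see that $\psi$ vanishes on $\Sigma$ to order at least $N-p$.

An operator $f\del+C$, where $f\in R$ and $C\in\fgl(n,R)$, defines the vector
field $(f\del,\,x\cdot C)$ on $\Spec R\times X$. This assignment preserves $p$th
powers. Indeed, the field comes from the analogous field on $\Spec R\times L$,
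which acts on the entries of $F\mapsto Fv$, where $v\in R^{\oplus n}$, through
$v\mapsto(f\del+C)v$. The equation $\gamma'=\gamma\cdot A$ says that the field of
$\nabla$ preserves the ideal of the graph of $\gamma$. Its powers preserve this
ideal as well, so
\begin{equation}\label{stab}
\gamma\cdot\psi^{p^i}=0\quad\text{for all }i\geq0.
\end{equation}

The matrices over $R$ form a finitely generated module over the Noetherian ring
of $p$th powers in $R$. Hence, there is a relation
\[
\sum_{0\leq i\leq m}\beta_i^p\psi^{p^i}=0,\quad
\text{where }\beta_i\in R,\ \beta_m=1\text{ and }m\geq1.
\]
Identify $R\,ds$ with $R$, so that $\del^{p-1}f=-(\cC f)^p$. By
Lemma~\ref{Lcartier}, there is an $a\in R$ with $\sum\cC^i(\beta_ia)=1$. Set
$a_m=0$ and $a_{i-1}=\cC a_i+\beta_ia$ for $i=m,\dots,0$. Then $a_{-1}=1$.

Let $C=\sum_{0\leq i<m}a_i\psi^{p^i}$ and $\tilde\nabla=\nabla+C$. The matrices
$(\ad\nabla)^jC$ commute with each other, so Jacobson's formula gives
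\[
\tilde\nabla^p=\psi+C^p+(\ad\nabla)^{p-1}C
=\sum_{0\leq i\leq m}(a_{i-1}-\cC a_i)^p\psi^{p^i}
=a^p\sum_{0\leq i\leq m}\beta_i^p\psi^{p^i}=0.
\]
As in the proof of Cartier descent \cite[\S5]{Ka}, set
\[
H=\sum_{0\leq i<p}\frac{(-s)^i}{i!}\,\tilde\nabla^i(1),
\]
where $1$ is the identity matrix. Then $H-1$ vanishes to order at least $N-2p$,
so $H\in L(R)$. The sum $\tilde\nabla H$ telescopes to a multiple of
$\tilde\nabla^p(1)=0$, i.e., $H'=-(A+C)H$. By \eqref{stab}, we have
$\gamma'=\gamma\cdot(A+C)$. Hence,
$(\gamma H)'=(\gamma'+\gamma\cdot H'H^{-1})H=0$.
\end{proof}

\subsection{The approximation theorem}
Let $\hat R=\prod_{a\in\Sigma}\Kee[[s-a]]$ with its usual topology. Let
$R_r\subset R$ and $\hat R_r\subset\hat R$ be the subrings of $p^r$th powers.
They are rings of the same kind as $R$ and $\hat R$, in the indeterminate
$s^{p^r}$.

\begin{Theorem}\label{Tappr}
Let $F\in L(\hat R)$ be equal to $1$ at the points of $\Sigma$, and let
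$\pi(F)\in X(\hat R_r)$. Then there are $\tilde F\in L(R)$ arbitrarily close to
$F$ such that $\pi(\tilde F)\in X(R_r)$.
\end{Theorem}

\begin{proof}
We use induction on $r$, for all $G$ and $\Sigma$ at once. For $r=0$, the claim
holds because $R$ is dense in $\hat R$. Let $r\geq1$. All curves below send
$\Sigma$ to the base point, so we may treat them as homomorphisms from the local
rings at the base points.

We have $F^{(p)}\in L(\hat R_1)$ and
$\bar\pi(F^{(p)})=\rho(\pi(F))\in\bar X(\hat R_r)$. Apply the induction hypothesis
to $\bar G$, the ring $R_1$ and the matrix $F^{(p)}$, and take $p$th roots of the
entries. We get an $F_1\in L(R)$, as close to $F$ as we wish, such that
$\gamma=\pi(F_1)$ satisfies $\rho(\gamma)\in\bar X(R_r)$. By \eqref{ppower}, we
have $f(\gamma)^p\in R_r$ for all $f\in\cO_X$. Hence, $\gamma\in X(R_{r-1})$.

Now differentiate with respect to $u=s^{p^{r-1}}$. Since $\rho(\gamma)'=0$, the
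derivative $\gamma'$ is a section of $\gamma^*\Ker d\rho$. By Lemma~\ref{Lker}
and homogeneity, this is a subbundle of $\gamma^*TX$, and $\fgl(n,R_{r-1})$ maps
onto its module of sections. Since $\pi(F)'=0$ and $\gamma$ is close to $\pi(F)$,
the section $\gamma'$ vanishes on $\Sigma$ to as high an order as we wish.
Therefore, $\gamma'=\gamma\cdot A$ for some $A\in\fgl(n,R_{r-1})$ vanishing to the
same order.

Lemma~\ref{Lflat}, applied to the ring $R_{r-1}$, gives an $H\in L(R_{r-1})$ close
to $1$ with $(\gamma H)'=0$. The kernel of $d/du$ on $R_{r-1}$ is $R_r$, so
$\gamma H\in X(R_r)$. Take $\tilde F=F_1H$.
\end{proof}

\begin{Corollary}\label{Cabh}
For every finite connected group scheme $G$ over $\Kee$, there is a $G$-torsor
over $\Kee(t)$ which is not induced from a proper subgroup scheme.
\end{Corollary}

\begin{proof}
Embed $G$ in some $L=\GL(n)$; then $l=n^2$. Let $q=p^r$, where $r=\max e_i$, and
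let $t=s^q$. Take $\Sigma=\{a_1,\dots,a_l\}$, and define $F$ at $a_j$ by
$z_i(F)=\delta_{ij}(s-a_j)^{q/p^{e_i}}$. Then
$w_i(\pi(F))=\delta_{ij}(t-a_j^q)$. By Theorem~\ref{Tappr}, there is a curve
$\gamma\in X(R_r)$ which passes through $o$ at the points $t=a_j^q$ with tangent
vectors spanning $T_oX$.

Pull the torsor $\pi$ back by $\gamma$. Suppose that over $\Kee(t)$ the result is
induced from $G_0\subset G$. Then $\gamma$ lifts along the finite bijective
morphism $G_0\backslash L\to X$ over $\Kee(t)$, and hence over the integrally
closed ring $R_r$. So the differential of this morphism at the base point is
surjective. Its fiber $G_0\backslash G$ is therefore reduced, and $G_0=G$.
\end{proof}

\section{What the semitrivial cocycles are}

\begin{Theorem}\label{Tmain}
Let $\fg$ be a Lie algebra of dimension $n$ over $\Kee$.

\textup{1.} For $q=p^r$ and a $2$-cochain $c$, the following are equivalent:
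\begin{itemize}
\item[(a)] $c\in S_r$;
\item[(b)] $c$ is the linear part of a deformation with a $q$-trivialization;
\item[(c)] $c$ is the linear part of a polynomial deformation with a polynomial
$q$-trivialization.
\end{itemize}
Moreover, every deformation as in \textup{(b)} agrees with one as in \textup{(c)}
modulo any prescribed power of $t$.

\textup{2.} The sets $B^2(\fg;\fg)=S_0\subset S_1\subset\cdots$ are vector spaces.
Let $h$ be the least index such that $S_h$ contains all of them. Then
$p^h\leq2^{n^2}$ and
\[
\dim S_h/S_0=\dim\fder(\fg)-\dim\Aut(\fg).
\]

\textup{3.} A deformation of $\fg$ is isotrivial if and only if it has a
$p^h$-trivialization, and $h$ is the least number with this property. A cocycle
is semitrivial if and only if it lies in $S_h\setminus S_0$.

\textup{4.} The space $S_1$ consists of the cocycles cohomologous to some $c_D$,
where $D\in\fder(\fg)$.
\end{Theorem}

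\begin{proof}
The group $L=\GL(\fg)$ acts on 2-cochains from the right. The stabilizer of $\mu$
is the automorphism group scheme $G$ of $\fg$. The map $F\mapsto\mu^F$ identifies
$X=G\backslash L$ with the orbit of $\mu$, a locally closed subvariety; see
\cite[Ch.~III, \S3]{DG}. Take $z_i$, $w_i$ and $e_i$ from Lemma~\ref{Lcoord}. A
series $F$ with $F(0)=\id$ is specified by arbitrary series
$z_i(F)\in s\Kee[[s]]$, and
\begin{equation}\label{inco}
w_i(\mu^F)=z_i(F)^{p^{e_i}}\quad\text{for }i\leq l.
\end{equation}
Whenever we specify $F$ below, we set $z_i(F)=0$ for $i>l$. Let
\[
U_r=\{c\in T_\mu X\mid dw_i(c)=0\text{ whenever }e_i>r\}.
\]

1. Let $c\in S_r$, so that $\mu^F\equiv\mu+s^qc\pmod{s^{q+1}}$. The left-hand side
is a point of $X$ over $\Kee[s]/(s^{q+1})$. Hence, $c\in T_\mu X$ and
\begin{equation}\label{obs}
z_i(F)^{p^{e_i}}\equiv s^q\,dw_i(c)\pmod{s^{q+1}}.
\end{equation}
The left-hand side of \eqref{obs} is divisible by $s^{p^{e_i}}$, so $c\in U_r$.

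If $c\in U_r$, we can define a new $F$ by $z_i(F)=(s^q\,dw_i(c))^{1/p^{e_i}}$. By
\eqref{inco}, $\mu^F$ is then a series in $t=s^q$ with linear part $c$. This
gives (b).

Now let $F$ be a $q$-trivialization of $\mu_t$. Theorem~\ref{Tappr} with
$\Sigma=\{0\}$ gives a rational $\tilde F$, congruent to $F$ modulo a high power
of $s$, such that $\mu^{\tilde F}$ is rational in $s^q$. Let $\delta\in\Kee[s]$,
with $\delta(0)=1$, be a common denominator of $\tilde F$ and $\mu^{\tilde F}$.
Multiply $\tilde F$ by $\delta^{p^j}$, where $j\geq r$ is large. This preserves
the congruence and multiplies $\mu^{\tilde F}$ by $\delta^{p^j}$. Now $\tilde F$
is a polynomial in $s$, and $\mu^{\tilde F}$ is a polynomial in $s^q$. The latter
satisfies the Jacobi identity, being isomorphic to $\mu$ over $\Kee(s)$. This
proves that (b) implies (c), together with the last claim of part 1.

Truncation shows that (c) implies (a). We have also proved that $S_r=U_r$.

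2. Since $S_r=U_r$, these sets form a chain of vector spaces, $h=\max e_i$ (or
$h=0$ if $l=0$), and $S_h=T_\mu X$. The dimension formula follows from
$\dim X=n^2-\dim\Aut(\fg)$ and $\dim B^2(\fg;\fg)=n^2-\dim\fder(\fg)$.

To bound $h$, take an $l$-dimensional affine subspace $\Lambda\subset\End(\fg)$
through $\id$ on which $z_1,\dots,z_l$ are local parameters. Near $\id$, the
ideal of $G$ is generated by the $w_i$. So $G\cap\Lambda$ has length
$p^{e_1+\dots+e_l}$ at $\id$. The same ideal is generated by the coordinates of
the expressions $[Fx,Fy]-F[x,y]$, which have degree at most 2 in $F$. Suitable
$l$ linear combinations of these have an isolated common zero at $\id\in\Lambda$.
By B\'ezout's theorem, its multiplicity is at most $2^l$. Hence,
$p^h\leq2^l\leq2^{n^2}$.

3. Let $\mu_t$ be isotrivial. It sends both points of the reduced scheme
$\Spec\Kee[[t]]$ into $X$, so $\mu_t\in X(\Kee[[t]])$. For $q=p^h$, each series
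$w_i(\mu_{s^q})$ is a $q$th power. Hence, we can define $F$ by
$z_i(F)=w_i(\mu_{s^q})^{1/p^{e_i}}$. By \eqref{inco}, this is a
$q$-trivialization. Conversely, a deformation with a trivialization is clearly
isotrivial. The remaining claims follow from part 1.

4. Let $c\in S_1$. By \eqref{Sr} with $m=1$, the map $D=f_1$ is a derivation. By
\eqref{obs}, we have $dw_i(c)=dz_i(D)^p$ if $e_i=1$, and $dw_i(c)=0$ if $e_i>1$.
The same holds for $c_D$. Hence, $c-c_D\in U_0=B^2(\fg;\fg)$. The converse was
noted in subsec.~\ref{prep}.
\end{proof}

\section{Block algebras need roots of arbitrarily high order}

\subsection{When two Block algebras are isomorphic}
Let $K$ be any field of characteristic $p$, and let $V=\Fee_p^{2m}$. Let
$B\in\GL(2m,K)$ be alternate, and write $B(u,v)=u^{T}Bv$. The \textit{Block
algebra} $\fb(B)$, see \cite{Bl}, has a $K$-basis $H_u$, where $0\neq u\in V$,
and the bracket
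\[
[H_u,H_v]=B(u,v)H_{u+v},\quad\text{where }H_0=0.
\]
For $p=2$ and $B$ defined over $\Fee_2$, it is the type-2 Kaplansky algebra
studied in \cite{BLLS}.

The method of the next proof is that of the classification of Hamiltonian
algebras by their symplectic forms; see Skryabin \cite{Sk}. We give the details
because we need imperfect fields and $p=2$.

\begin{Proposition}\label{Piso}
The Lie algebra $\fb(B)$ is simple. It is isomorphic to $\fb(\tilde B)$ over $K$
if and only if there are $g\in\GL(2m,K)$ and $\kappa\in K^\times$ such that
\begin{equation}\label{iso}
g^T\tilde Bg=\kappa B=(g^{(p)})^T\tilde Bg^{(p)}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $O=K[y_1,\dots,y_{2m}]/(y_i^p-1)$, with basis $y^u$, where $u\in V$. Its
maximal ideal $\fm$ is generated by the $x_i=y_i-1$. Consider the Poisson bracket
$\{y^u,y^v\}_B=B(u,v)y^{u+v}$. Then $\fb=\fb(B)\simeq O/K$, and $H_u$ acts on $O$
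as the derivation $\{y^u,\cdot\}_B$.

Let $\ft$ be the space of derivations $y^v\mapsto\lambda(v)y^v$, where
$\lambda\colon V\to K$ is additive. Since $H_u^p\,y^v=B(u,v)^py^v$, the $H_u^p$
span $\ft$. Hence, $\fp=\fb\oplus\ft$ is the $p$-closure of $\fb$ in $\fder(O)$.
It acts faithfully on $\fb$, so it is also the $p$-closure of $\ad\fb$ in
$\fder(\fb)$.

\textit{Simplicity.} A nonzero ideal is $\ft$-stable, so it contains some $H_u$.
It then contains every $H_w$ with $B(u,w)\neq0$, as we see by bracketing with
$H_{w-u}$. For any $v\neq0$, there is a $w$ with $B(u,w)B(w,v)\neq0$, because $V$
is not a union of two proper subgroups. So the ideal contains $H_v$.

\textit{The algebra $\fb$ determines $O$.} Set
$\fp_0=\{\xi\in\fp\mid\xi O\subset\fm\}$ and $\fb_0=\fb\cap\fp_0$. Then
$\fp=\fp_0\oplus\ft=\fp_0+\fb$, and $\fb_0$ is the image of $\fm^2$. By Jacobson's
formula, $(\sum a_uH_u)^p\equiv\sum a_u^pH_u^p\pmod{\fb}$. The right-hand side
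vanishes if and only if $\sum a_uB(u,\cdot)=0$. Hence,
\[
\fb_0=\{\xi\in\fb\mid\xi^p\in\fb\}.
\]
If $f\in\fm\setminus\fm^2$, choose $f_1\in\fm$ with $\{f,f_1\}_B\notin\fm$. Then
$\{f,ff_1\}_B\notin\fm^2$, so $f$ does not normalize $\fb_0$. It follows that
$\fp_0$ is the normalizer of $\fb_0$ in $\fp$. Thus, $\fb$ determines the pair
$(\fp,\fp_0)$.

Let $u(\fp)$ be the restricted enveloping algebra. Send $f\in O$ to the functional
$a\mapsto af\bmod\fm$ on $u(\fp)$. This is a $\fp$-equivariant algebra homomorphism
from $O$ to the algebra of functionals vanishing on $\fp_0u(\fp)$. By the
Poincar\'e--Birkhoff--Witt theorem, the latter algebra is $u(\ft)^*$, of dimension
$p^{2m}$. The $y^u$ go to distinct characters of $u(\ft)$, so the homomorphism is
bijective. Consequently, an isomorphism $\fb(B)\to\fb(\tilde B)$ induces an
automorphism $\phi$ of $O$ that conjugates one algebra $\fp$ into the other.

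\textit{The algebra $\fp$ determines the Poisson bracket up to a factor.} A
$\ft$-invariant alternate biderivation of $O$ has the form
$(y^u,y^v)\mapsto C(u,v)y^{u+v}$ with $C$ biadditive. Its invariance under $H_w$
means that
\[
B(w,u)C(w,v)=B(w,v)C(w,u)\quad\text{for all }u,v\in V.
\]
Thus, $C(w,\cdot)$ is proportional to $B(w,\cdot)$ for each $w$. By additivity and
nondegeneracy, the factor does not depend on $w$.

The bracket $\{\cdot,\cdot\}_B$ is inverse to the closed form
\[
\omega_B=\sum_{i<j}(B^{-1})_{ij}\frac{dy_i}{y_i}\wedge\frac{dy_j}{y_j}.
\]
We conclude that if $\fb(B)\simeq\fb(\tilde B)$, then
$\phi(\omega_B)=\kappa\,\omega_{\tilde B}$ for some $\phi\in\Aut(O)$ and
$\kappa\in K^\times$. Conversely, a scalar multiple of any such $\phi$ induces an
isomorphism of the Lie algebras $O/K$.

\textit{Equivalence of the forms.} By the K\"unneth formula, the de Rham cohomology
of $O$ is the exterior algebra on the classes $[x_i^{p-1}dx_i]$. The map
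$f\mapsto[f^{p-1}df]$ is additive and $p$-semilinear, and it vanishes on
$K+\fm^2$. Hence, $[dy_i/y_i]=[x_i^{p-1}dx_i]$. Moreover, if $\phi$ acts on
$\fm/\fm^2$ by a matrix $g$, then it acts on the first cohomology by $g^{(p)}$.
Therefore, $\phi(\omega_B)$ and $\kappa\,\omega_{\tilde B}$ have the same constant
term and the same cohomology class if and only if
\[
gB^{-1}g^T=\kappa\tilde B^{-1}=g^{(p)}B^{-1}(g^{(p)})^T.
\]
This is equivalent to \eqref{iso}, so \eqref{iso} is necessary.

If \eqref{iso} holds, a linear change of the $x_i$ leaves us with two closed forms
$\omega$ and $\tilde\omega$ with the same nondegenerate constant term $\omega_0$
and the same class. Set $\deg x_i=\deg dx_i=1$. The lowest term of
$\tilde\omega-\omega$ is $d\eta$, where $\eta$ is homogeneous of degree at least 3.
Write $\eta=\iota_\xi\omega_0$. The automorphism $x_i\mapsto x_i+\xi(x_i)$ is
trivial on $\fm/\fm^2$ and hence on cohomology. It adds to $\omega$ the form
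$d\eta$ and terms of higher degree. Finitely many such steps turn $\omega$ into
$\tilde\omega$.
\end{proof}

\subsection{The deformations}

\begin{Theorem}\label{Tblock}
For every $p$ and every $r\geq2$, there are a simple Lie algebra $\fg$ of
dimension $p^{2p^{r-1}}-1$ and a deformation $\mu_t$ of $\fg$ with the following
property. Over a field $K\supset\Kee((t))$, the brackets $\mu_t$ and $\mu$ define
isomorphic algebras if and only if $t$ is a $p^r$th power in $K$.

Consequently, $\fg$ has a semitrivial cocycle outside $S_{r-1}$.
\end{Theorem}

\begin{proof}
Let $m=p^{r-1}$. Define an $m\times m$ matrix $Z_t$ on the standard basis by
\[
Z_t\epsilon_j=\epsilon_{j+1}\quad\text{for }0\leq j<m-1,\qquad
Z_t\epsilon_{m-1}=(1+t)\epsilon_0.
\]
Then $Z_t^m=1+t$. Let $\alpha_0,\dots,\alpha_{m-1}$ be a basis of $\Fee_{p^m}$
over $\Fee_p$. The Moore matrix $M_0=(\alpha_i^{p^j})$ is invertible, and
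$M_0^{(p)}=M_0Z_0$. The map $M\mapsto M^{(p)}Z_t^{-1}$ is a contraction on the
matrices over $\Kee[[t]]$ with constant term $M_0$. Its fixed point $M_t$
satisfies $M_t^{(p)}=M_tZ_t$. Set
\[
B_t=\begin{pmatrix}0&M_t\\-M_t^T&0\end{pmatrix},\qquad
\Theta_t=B_t^{-1}B_t^{(p)}=\diag\bigl((M_tZ_tM_t^{-1})^T,\ Z_t\bigr).
\]
Let $\fg=\fb(B_0)$, and let $\mu_t$ be the bracket of $\fb(B_t)$. We apply
\eqref{iso} with $B=B_0$ and $\tilde B=B_t$.

Suppose \eqref{iso} holds over $K$. Apply $\Fr$ to its first equality and compare
with the second one. This gives
\begin{equation}\label{conj}
(g^{(p)})^{-1}\Theta_t\,g^{(p)}=\lambda\Theta_0,\quad
\text{where }\lambda=\kappa^{p-1}.
\end{equation}
Taking $m$th powers, we get $1+t=\lambda^m$. Since $p$ divides $m$, it follows
that $t\in K^p$, and so $\Kee((t))=\Kee((t^p))[t]\subset K^p$. Thus, all entries
on the left of \eqref{conj} lie in $K^p$. One entry of $\Theta_0$ is 1, so
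$\lambda\in K^p$. Hence, $t=\lambda^m-1$ is a $p^r$th power.

Conversely, let $t^{1/p^r}\in K$. Set $\zeta=1+t^{1/p^r}$, so that
$\zeta^{pm}=1+t$. By Hensel's lemma, there is a
$\kappa\in\Kee[[t^{1/p^r}]]\subset K$ with $\kappa^{p-1}=\zeta^p$. The matrix
$Q=\diag(1,\zeta^{-1},\dots,\zeta^{1-m})$ satisfies
$Z_tQ^{(p)}=\zeta^pQ^{(p)}Z_0$. Define $P$ by $P^TM_tQ=\kappa M_0$. Applying $\Fr$
to this equality, we get
\[
\zeta^p(P^{(p)})^TM_tQ^{(p)}Z_0=\kappa^pM_0Z_0,\qquad\text{i.e.,}\qquad
(P^{(p)})^TM_tQ^{(p)}=\kappa M_0.
\]
Hence, $g=\diag(P,Q)$ satisfies \eqref{iso}.

Thus, $\mu_t$ is isotrivial but has no $p^{r-1}$-trivialization. By
Theorem~\ref{Tmain}, we have $h\geq r$, and every element of
$S_h\setminus S_{r-1}$ is a semitrivial cocycle.
\end{proof}

\begin{Example}
Let $p=r=2$, and let $\alpha^2+\alpha+1=0$. We may take
$M_0=\left(\begin{smallmatrix}\alpha&\alpha^2\\ \alpha^2&\alpha\end{smallmatrix}\right)$.
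The simple Lie algebra $\fb(B_0)$ has dimension 15. By Theorems~\ref{Tmain}
and~\ref{Tblock}, it has a polynomial deformation almost all of whose deforms are
isomorphic to $\fb(B_0)$, but whose linear part is not cohomologous to $[Dx,Dy]$
for any derivation $D$.
\end{Example}

\end{document}
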